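\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\title[]{A short proof of the Schneider--Venjakob splitting for $K_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19B28, 11S23}
\keywords{Iwasawa algebra, $K_1$, integral logarithm, Coleman norm operator}

\begin{document}
\maketitle

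\section*{Introduction}

The subject of this paper goes back to a lifting property of Coleman's norm operator (\cite{Col}). Let $p$ be an odd prime and let $\varphi$ be the endomorphism $F(T) \mapsto F((1+T)^p - 1)$ of $\Zp[[T]]$. The operator is the endomorphism $\mathcal{N}$ of $\Zp[[T]]^\times$ determined by
\begin{equation}\label{f:coleman}
    \varphi(\mathcal{N}F)(T) = \prod_{\zeta^p = 1} F(\zeta(1+T) - 1) \ ,
\end{equation}
and the property is that each unit of $\Fp[[T]]$ has exactly one lift fixed by $\mathcal{N}$. Through the field of norms this is a form of Coleman's interpolation theorem for norm compatible units (\cite{Fon}).

Schneider and Venjakob found a noncommutative version in \cite{SV1}. Let $G \neq 1$ be a pro-$p$ $p$-adic Lie group, and let $\Lambda(G)$, $\Omega(G)$, and $\Lambda^\infty(G)$ be the projective limits of the group rings of the finite quotients of $G$ over $\Zp$, $\Fp$, and $\Qp$, respectively. The problem is to split the reduction map
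\begin{equation*}
    \pi : K_1(\Lambda(G)) \longrightarrow K_1(\Omega(G)) \ .
\end{equation*}
Their substitute for $\varphi$ is the Adams operator $\widetilde{\Phi}(x) := \exp(p\Gamma(x))^{-1}x^p$ on $K_1(\Lambda(G))$, where $\Gamma$ is the integral logarithm of Oliver and Taylor. On the power map $\phi(g) := g^p$ of $G$ they impose two conditions:
\begin{itemize}
  \item[($\Phi$)] $\phi$ is injective, and all its iterates have open image.
  \item[(P)] The image of $\phi$ is a subgroup.
\end{itemize}
The subgroup $\phi(G)$ is then open and normal, of index $p^d$ say. We have $d \geq 1$ because $G$ has a quotient of order $p$. The product in \eqref{f:coleman} is replaced by the composite
\begin{equation*}
    N_G : K_1(\Lambda(G)) \longrightarrow K_1(\Lambda(\phi(G))) \longrightarrow K_1(\Lambda(G))
\end{equation*}
of the norm map and the map induced by the inclusion. We will prove the following.

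\begin{thm}
Under the hypotheses $(\Phi)$ and \textup{(P)}, reduction modulo $p$ is an isomorphism
\begin{equation*}
    \big\{ x \in K_1(\Lambda(G)) : N_G(x) = \widetilde{\Phi}(x)^{p^{d-1}} \big\} \xrightarrow{\ \cong \ } K_1(\Omega(G)) \ .
\end{equation*}
\end{thm}

The main theorem of \cite{SV1} is this statement under a third hypothesis:
\begin{itemize}
  \item[(SK)] The kernel $SK_1(\Lambda(G))$ of $K_1(\Lambda(G)) \rightarrow K_1(\Lambda^\infty(G))$ vanishes.
\end{itemize}
Later work (\cite{SV2}, \cite{Lim}) verified (SK) for further classes of groups, and the introduction of \cite{Lim} describes it as required for the splitting. Every uniform group satisfies ($\Phi$) and (P) (\cite{DDMS} Thm.\ 3.6 and Lemma 4.10), but some uniform groups violate (SK) (\cite{SV2} \S6). So the theorem above is strictly more general than the original one.

The only earlier proof known to us is that of \cite{SV1}. It uses the determination of the kernel and the cokernel of $\Gamma$ (\cite{Oli} Thms.\ 6.6 and 7.3), the modified trace which corresponds to the norm under $\Gamma$ (\cite{Oli} Thm.\ 6.8), and the finiteness of $K_2$ of a finite group ring over $\Fp$. It also needs a decomposition of the continuous class functions on $G$ along all iterates of $\phi$. We use none of these. Instead we represent $N_G$ by a single matrix, from which both its reduction and its ordinary logarithm can be read off. This turns the norm equation into $\psi\Gamma(x) = 0$, where the operator $\psi$ extracts $p$-th roots of group elements. In each fibre of $\pi$ the latter equation is solved by a geometric series. Apart from the description of $K_1$ of a local ring, the proof quotes only the facts which enter into the definition of $\widetilde{\Phi}$.

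Several ideas are taken over from \cite{SV1}, although no result of that paper is assumed. The description of $\ker(\pi)$ by the exponential is in its \S1, and our $\ker(\psi\Gamma)$ is the intermediate group $K_1^\Phi(\Lambda(G))$ of its \S2. The proof of its Prop.\ 2.4 detects an element by its reduction and its integral logarithm. Its Prop.\ 2.3 computes the norm modulo $p$, by a triangularization in index $p$ followed by an induction. The triangular form modulo $p$ of the group matrix of a $p$-group goes back to Dickson (\cite{Dic}), and it is standard that the logarithm turns norms into traces. For $G = \Zp$ the operator $\psi$ and its relation to $\mathcal{N}$ are classical (cf.\ \cite{CS} Chap.\ 2).

The first section recalls the definitions, the second computes the norm, and the third introduces $\psi$ and proves the theorem.

\section{Logarithms}

Throughout, $U$ runs over the open normal subgroups of $G$, and $[X]$ denotes the class in $K_1$ of an invertible matrix $X$. The quotients $\Zp[G/U]^{\ab} \subseteq \Qp[G/U]^{\ab}$ of the group rings by their additive commutators are the free modules on the conjugacy classes of $G/U$. The map $g \mapsto g^p$ induces a linear endomorphism $\Phi$ of both. We write $\Exp$ and $\Log$ for the usual power series. As $p$ is odd, they are mutually inverse bijections between $pR$ and $1 + pR$ for any $p$-adically complete torsion free $\Zp$-algebra $R$. We use the following standard facts.
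\begin{itemize}
  \item[(a)] (\cite{Oli} Lemma 2.7, Thm.\ 2.8 and its proof) There are homomorphisms
  \begin{equation*}
     \Zp[G/U]^{\ab} \xrightarrow{\; E \;} K_1(\Zp[G/U]) \xrightarrow{\; \log \;} \Qp[G/U]^{\ab} \ ,
  \end{equation*}
  natural in $U$, such that $E(a) = [\Exp(pa)]$ for $a \in \Zp[G/U]$ and $\log[X] = \tr(\Log X)$ for $X \in 1 + pM_n(\Zp[G/U])$, $n \geq 1$.
  \item[(b)] (\cite{Oli} Thm.\ 6.2) The homomorphism $\Gamma := (1 - \frac{1}{p}\Phi) \circ \log$ has values in $\Zp[G/U]^{\ab}$.
  \item[(c)] (\cite{FK} Prop.\ 1.5.1 and \cite{Oli} Thm.\ 2.10(ii)) $K_1(\Lambda(G)) = \varprojlim K_1(\Zp[G/U])$.
  \item[(d)] (\cite{Ros} Cor.\ 2.2.6) For the local rings $R = \Lambda(G)$ and $R = \Omega(G) = \Lambda(G)/p\Lambda(G)$ one has $K_1(R) = R^\times/[R^\times,R^\times]$.
\end{itemize}
We put
\begin{equation*}
    \Lambda(G)^{\ab} := \varprojlim \Zp[G/U]^{\ab} \ \subseteq \ \Lambda^\infty(G)^{\ab} := \varprojlim \Qp[G/U]^{\ab} \ .
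\end{equation*}
The first is a quotient of $\Lambda(G)$, by compactness, and the second is a $\Qp$-vector space. In the limit $\Phi$ acts on both, and (a)--(c) give homomorphisms
\begin{equation*}
    \Lambda(G)^{\ab} \xrightarrow{\; E \;} K_1(\Lambda(G)) \xrightarrow{\; \log \;} \Lambda^\infty(G)^{\ab}
    \qquad\text{and}\qquad
    K_1(\Lambda(G)) \xrightarrow{\; \Gamma \;} \Lambda(G)^{\ab}
\end{equation*}
with $\pi(E(a)) = 1$ and $\log E(a) = pa$. The map $E$ is the one written $\exp(p.)$ in \cite{SV1}, so that the Adams operator is $\widetilde{\Phi}(x) = E(\Gamma(x))^{-1} x^p$. It follows that
\begin{equation}\label{f:adams}
    \pi(\widetilde{\Phi}(x)) = \pi(x)^p \qquad\text{and}\qquad \log \widetilde{\Phi}(x) = p\log x - p\Gamma(x) = \Phi(\log x) \ .
\end{equation}

\begin{lemma}\label{detect}
\begin{itemize}
  \item[i.] The map $\pi$ is surjective, and its kernel is the image of $E$.
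  \item[ii.] An element $x \in K_1(\Lambda(G))$ is determined by $\pi(x)$ and $\log x$.
\end{itemize}
\end{lemma}
\begin{proof}
i. The map $\Lambda(G)^\times \rightarrow \Omega(G)^\times$ is surjective with kernel $1 + p\Lambda(G) = \Exp(p\Lambda(G))$. Now apply (d) and the right exactness of abelianization.

ii. If $\pi(x) = 1$ then $x = E(a)$ for some $a$. If also $\log x = 0$ then $pa = 0$, and hence $a = 0$.
\end{proof}

\section{The norm operator}

Let $H \subseteq G$ be any open normal subgroup, of index $n$, and let $N$ be the composite of the norm map $K_1(\Lambda(G)) \rightarrow K_1(\Lambda(H))$ with the natural map back to $K_1(\Lambda(G))$. For $U \subseteq H$ let $e_H$ be the projector on $\Qp[G/U]^{\ab}$ which fixes the conjugacy classes contained in $H/U$ and kills the others. In the limit it acts on $\Lambda^\infty(G)^{\ab}$.

\begin{proposition}\label{norm}
For any $x \in K_1(\Lambda(G))$ we have
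\begin{equation*}
    \pi(N(x)) = \pi(x)^n \qquad\text{and}\qquad \log N(x) = n\, e_H(\log x) \ .
\end{equation*}
\end{proposition}
\begin{proof}
Coset representatives $t_1, \ldots, t_n$ for $G/H$ form a basis of the right $\Lambda(H)$-module $\Lambda(G)$. Let $m(u)$ be the matrix of left multiplication by $u \in \Lambda(G)$ in this basis. By definition $N([u]) = [m(u)]$ for any unit $u$. Since this class is taken in $K_1(\Lambda(G))$ we are free to conjugate by $D := \diag(t_1, \ldots, t_n)$. Thus $N([u]) = [M(u)]$ for the continuous $\Zp$-algebra homomorphism
\begin{equation*}
    M : \Lambda(G) \longrightarrow M_n(\Lambda(G)) \ , \qquad M(u) := D\, m(u)\, D^{-1} \ .
\end{equation*}
For $g \in G$ the $(i,j)$-entry of $m(g)$ is $t_i^{-1} g t_j$ if $gt_jH = t_iH$, and is zero otherwise. Therefore
\begin{equation}\label{f:matrix}
    M(g) = g \cdot \rho(g) \ ,
\end{equation}
where $\rho(g) \in GL_n(\mathbb{Z})$ is the permutation matrix of $g$ acting on $G/H$. Both assertions will be read off from this formula. By (d) it suffices to treat classes of units.

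The image of $\rho(G)$ in $GL_n(\Fp)$ is a $p$-group. So some $S \in GL_n(\Fp)$ conjugates it into the upper triangular matrices with ones on the diagonal. Denote reduction modulo $p$ by a bar. Then $S\,\overline{M(u)}\,S^{-1}$ is upper triangular with all diagonal entries equal to $\overline{u}$. Indeed, this holds for $u \in G$ by \eqref{f:matrix}, and hence for all $u \in \Lambda(G)$ by linearity and continuity. If $u$ is a unit, such a matrix has the class $[\overline{u}]^n$. This is the first assertion.

The second may be checked in $\Qp[G/U]^{\ab}$ for each $U \subseteq H$. By \eqref{f:matrix} the homomorphism $M$ descends to $\Zp[G/U] \rightarrow M_n(\Zp[G/U])$. As $\tr \rho(g)$ is $n$ for $g \in H$ and $0$ otherwise, we have $\tr M(a) = n\, e_H(a)$ in $\Qp[G/U]^{\ab}$ for all $a \in \Zp[G/U]$. We must show that $\log[M(v)] = n\, e_H(\log[v])$ for $v \in \Zp[G/U]^\times$. Both sides are homomorphisms into a $\Qp$-vector space, so $v$ may be replaced by a positive power. Since $\Fp[G/U]^\times$ is finite we may thus assume that $v \equiv 1 \bmod p$. Then $M(v) \equiv 1 \bmod p$, and (a) gives
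\begin{equation*}
    \log [M(v)] = \tr (\Log M(v)) = \tr M(\Log v) = n\, e_H(\log [v]) \ . \qedhere
\end{equation*}
\end{proof}

\section{The operator $\psi$}

In this section we assume ($\Phi$). Let $C$ be the module of locally constant class functions $G \rightarrow \Zp$. Each of them factors through some $G/U$, so that
\begin{equation*}
    \Lambda(G)^{\ab} = \Hom_{\Zp}(C,\Zp) \qquad\text{and}\qquad \Lambda^\infty(G)^{\ab} = \Hom_{\Zp}(C,\Qp) \ .
\end{equation*}
In these terms $\Phi$ is the transpose of $f \mapsto f \circ \phi$, and $e_H$ is the transpose of multiplication by the characteristic function $1_H$.

By ($\Phi$) and compactness, $\phi$ is a homeomorphism of $G$ onto the open and closed subset $\phi(G)$. It commutes with conjugation. Hence, for $f \in C$, the function $f^\flat$ which equals $f \circ \phi^{-1}$ on $\phi(G)$ and vanishes elsewhere again lies in $C$. We define $\psi$ to be the transpose of $f \mapsto f^\flat$. It acts on $\Lambda^\infty(G)^{\ab}$ and preserves $\Lambda(G)^{\ab}$. From $f^\flat \circ \phi = f$ we obtain
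\begin{equation}\label{f:psi}
    \psi\Phi = \id \qquad\text{and therefore}\qquad \psi\Gamma = (\psi - \tfrac{1}{p}) \circ \log \ .
\end{equation}

\begin{proposition}\label{section}
The map $\pi$ restricts to an isomorphism $\ker(\psi\Gamma) \xrightarrow{\; \cong \;} K_1(\Omega(G))$. For any $x \in K_1(\Lambda(G))$ its inverse sends $\pi(x)$ to
\begin{equation*}
    x \cdot E\Big( \sum_{k \geq 0} p^k \psi^{k+1} \Gamma(x) \Big) \ .
\end{equation*}
\end{proposition}
\begin{proof}
By Lemma \ref{detect}.i the map $\pi$ is surjective, and its fibre through $x$ consists of the elements $xE(a)$ with $a \in \Lambda(G)^{\ab}$. Using \eqref{f:psi} and $\log E(a) = pa$ we find
\begin{equation*}
    \psi\Gamma(xE(a)) = \psi\Gamma(x) - (1 - p\psi)(a) \ .
\end{equation*}
On the $p$-adically complete module $\Lambda(G)^{\ab}$ the operator $1 - p\psi$ has the inverse $\sum_{k \geq 0} p^k\psi^k$. So the right hand side vanishes for exactly one $a$, which is the one in the assertion.
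\end{proof}

We now add the hypothesis (P). Then $N_G$ is the operator $N$ of the previous section for $H = \phi(G)$ and $n = p^d$. The identity $(f \circ \phi)^\flat = 1_{\phi(G)} f$ shows that $e_{\phi(G)} = \Phi\psi$.

\begin{proposition}\label{equation}
An element $x \in K_1(\Lambda(G))$ satisfies $N_G(x) = \widetilde{\Phi}(x)^{p^{d-1}}$ if and only if $\psi\Gamma(x) = 0$.
\end{proposition}
\begin{proof}
By Prop.\ \ref{norm} and \eqref{f:adams} both $N_G(x)$ and $\widetilde{\Phi}(x)^{p^{d-1}}$ reduce to $\pi(x)^{p^d}$, and their logarithms differ by
\begin{equation*}
    p^d\, \Phi\psi(\log x) - p^{d-1}\Phi(\log x) = p^d\, \Phi(\psi\Gamma(x)) \ .
\end{equation*}
By Lemma \ref{detect}.ii they are equal if and only if this difference is zero. But $p^d\Phi$ is injective by \eqref{f:psi}.
\end{proof}

Propositions \ref{section} and \ref{equation} together prove the theorem. We close with two complements. The first says what becomes of $SK_1(\Lambda(G))$ when it is nonzero.

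\begin{remark}
The group $SK_1(\Lambda(G))$ consists of solutions of the norm equation. In particular it embeds into $K_1(\Omega(G))$.
\end{remark}
\begin{proof}
Its image in $K_1(\Zp[G/U])$ lies in the kernel of the map to $K_1(\Qp[G/U])$, which is finite (\cite{Oli} Thm.\ 2.5(i)). Hence it is killed by $\log$, and so by $\psi\Gamma$.
\end{proof}

\textit{The relation to Coleman's operator:} The endomorphism $\mathcal{N}_G(x) := x \cdot E(\psi\Gamma(x))$ of $K_1(\Lambda(G))$ has $\ker(\psi\Gamma)$ as its group of fixed points. It satisfies $\pi \circ \mathcal{N}_G = \pi$ and $\log \circ\, \mathcal{N}_G = p\psi \circ \log$. Comparing reductions and logarithms once more we see that
\begin{equation*}
    \widetilde{\Phi}(\mathcal{N}_G(x))^{p^{d-1}} = N_G(x) \qquad\text{for all $x \in K_1(\Lambda(G))$.}
\end{equation*}
For $G = \Zp$ we have $d = 1$, and $\widetilde{\Phi} = \varphi$ by Lemma \ref{detect}.ii, since $\varphi$ also satisfies \eqref{f:adams}. The last identity then is \eqref{f:coleman}, and $\mathcal{N}_G$ is Coleman's operator $\mathcal{N}$.

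\end{document}
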